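# Blanchfield and Seifert $K$-theory, one edge at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranicki and Sheiham related the algebraic $K$-groups of Seifert and Blanchfield modules by a long exact sequence, and decomposed the $K$-groups of a free group ring $A[F_\mu]$ and of its Cohn localization. We give a short proof, for every ring $A$ and every $\mu\geqslant1$. It rests on the observation that adding one edge to a subtree of the Cayley tree adds one primitive Seifert module of rank one. Their calculus of fractions and their near-projection theorem are not used, and follow as corollaries. One splitting assertion in the original statement is false; we give a counterexample and prove a corrected form.

## Introduction

Let $A$ be a ring, let $F$ be the free group on $z_1,\dots,z_\mu$, and let $\Lambda=A[F]$, with augmentation $\epsilon\colon\Lambda\to A$. When $A=\mathbb Z$, a boundary link gives $A$-modules through the homology of a Seifert surface, and $\Lambda$-modules through the homology of the $F$-cover of its exterior. The main result of Ranicki and Sheiham [RS, Theorems 4 and 5] compares the $K$-theories of these two kinds of module over any $A$. It is reproved here as Theorem A, with one necessary correction.

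### Seifert and Blanchfield modules

Modules are left modules. For an $A$-module $P$ put $P[F]=\Lambda\otimes_AP$, and let $z_i$ also denote its endomorphism $\lambda\otimes x\mapsto\lambda z_i\otimes x$. A module is *h.d. 1* if it has a f.g. projective resolution of length at most one. We use the following exact categories from [RS].

- $\mathcal Sei$ consists of the *Seifert modules*: f.g. projective $A$-modules $P=P_1\oplus\dots\oplus P_\mu$, with projections $\pi_i$ and an endomorphism $e$. Morphisms commute with $e$ and the $\pi_i$. With $z=\sum\pi_iz_i$, the *covering* of $P$ is
$$B(P)=\operatorname{coker}\bigl(d_P=1-e+ez\colon P[F]\to P[F]\bigr).$$
- $\mathcal Prim\subset\mathcal Sei$ consists of the *primitive* modules, those with $d_P$ invertible.
- $\mathcal Bla$ consists of the *Blanchfield modules*: h.d. 1 $\Lambda$-modules $M$ with $\operatorname{Tor}^\Lambda_*(A,M)=0$. Equivalently, $M$ is resolved by a map $d\colon X_1\to X_0$ of f.g. projectives with $\epsilon(d)=A\otimes_\Lambda d$ invertible.
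- $\mathcal Flk\subset\mathcal Bla$ consists of the *link modules*, for which $X_0,X_1$ can be taken to be induced from f.g. projective $A$-modules.

Their $K$-groups are written $\mathrm{Sei}_n$, $\mathrm{Prim}_n$, $\mathrm{Bla}_n$, $\mathrm{Flk}_n$ for $n\in\mathbb Z$. A primitive module has natural decompositions $P_i=P_i^+\oplus P_i^-$ (Lemma 3.4). The functors $P\mapsto(P_i)$ and $P\mapsto(P_i^+,P_i^-)$ define the reduced groups
$$\widetilde{\mathrm{Sei}}_n=\ker\bigl(\rho\colon\mathrm{Sei}_n\to K_n(A)^\mu\bigr),\qquad\widetilde{\mathrm{Prim}}_n=\ker\bigl(\rho^\pm\colon\mathrm{Prim}_n\to K_n(A)^{2\mu}\bigr).$$

### Algebraic $K$-theory

Let $\Sigma$ be the set of maps $d$ of f.g. projective $\Lambda$-modules with $\epsilon(d)$ invertible. The Cohn localization $\Sigma^{-1}\Lambda$ is *stably flat* if $\operatorname{Tor}_r^\Lambda(\Sigma^{-1}\Lambda,\Sigma^{-1}\Lambda)=0$ for all $r\geqslant1$.

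**Theorem A.** *Let $A$ be any ring, $\mu\geqslant1$ and $n\in\mathbb Z$.*

(i) $K_n(\Lambda)\cong K_n(A)\oplus K_{n-1}(A)^\mu\oplus\widetilde{\mathrm{Prim}}_{n-1}$.

(ii) *Inclusion and covering induce an exact sequence*
$$\cdots\to\mathrm{Prim}_n\to\mathrm{Sei}_n\xrightarrow{B}\mathrm{Bla}_n\to\mathrm{Prim}_{n-1}\to\cdots,\tag{1}$$
*and $B(\mathrm{Sei}_0)=\mathrm{Flk}_0\subseteq\mathrm{Bla}_0$.*

(iii) *The sequence (1) is the direct sum of the identity maps of the groups $K_n(A)^\mu$ and an exact sequence*
$$\cdots\to K_n(A)^\mu\oplus\widetilde{\mathrm{Prim}}_n\to\widetilde{\mathrm{Sei}}_n\to\mathrm{Bla}_n\to K_{n-1}(A)^\mu\oplus\widetilde{\mathrm{Prim}}_{n-1}\to\cdots.\tag{2}$$

(iv) *For $n\leqslant1$, and for all $n$ if $\Sigma^{-1}\Lambda$ is stably flat,*
$$K_n(\Sigma^{-1}\Lambda)\cong K_n(A)\oplus\widetilde{\mathrm{Sei}}_{n-1}.$$
*In the same range there is a localization exact sequence*
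$$K_n(\Lambda)\to K_n(\Sigma^{-1}\Lambda)\to\mathrm{Bla}_{n-1}\to K_{n-1}(\Lambda)\to\cdots,$$
*which is the direct sum of (2) and the identity maps of the groups $K_n(A)$.*

(v) *There are groups $\widetilde{\mathrm{Bla}}_n$ and exact sequences*
$$\cdots\to\widetilde{\mathrm{Prim}}_n\to\widetilde{\mathrm{Sei}}_n\to\widetilde{\mathrm{Bla}}_n\to\widetilde{\mathrm{Prim}}_{n-1}\to\cdots,$$
$$\cdots\to\widetilde{\mathrm{Bla}}_n\to\mathrm{Bla}_n\to K_{n-1}(A)^\mu\to\widetilde{\mathrm{Bla}}_{n-1}\to\cdots.$$

For $\mu=1$, part (i) is the Bass–Heller–Swan decomposition [BHS], and the case $n=1$ of (iv) is due to Ranicki [R, 10.21].

**The correction.** Theorems 4(iii) and 5(i) of [RS] assert that $K_{n-1}(A)^\mu$ splits off $\mathrm{Bla}_n$, making the first sequence of (v) a direct summand of (1) and of the localization sequence. This fails for every $\mu$ when $A$ is a finite field (Example 3.6). The splittings in (iii) and (iv) replace it. Every other assertion of those two theorems is contained in Theorem A.

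### Algebraic transversality

Seifert modules are modules over the path ring $T$ of a finite quiver, and $B$ extends to a functor $C\colon\operatorname{Perf}(T)\to\operatorname{Perf}(\Lambda)$ of derived categories of perfect complexes (Section 1). Let $N_i^+$ and $N_i^-$ be the primitive modules with $P=P_i=A$, and with $e=0$ and $e=1$ respectively. Call a functor *cofinal* if it is fully faithful and every object of its target is a direct summand of an object in its image.

Section 2 proves the one fact about the free group that drives the argument.

**Theorem B.** *Let $\mathcal N\subset\operatorname{Perf}(T)$ be the thick subcategory generated by the $2\mu$ modules $N_i^\pm$. Then $C$ induces a cofinal functor $\operatorname{Perf}(T)/\mathcal N\to\operatorname{Perf}(\Lambda)$. In particular every primitive module lies in $\mathcal N$.*

Section 3 deduces Theorem A using the formal properties of $K$-theory.

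### Fractions and near-projections

Section 4 is not needed for Theorem A. It shows that Theorems 2 and 3 of [RS] also follow quickly from Theorem B. Let $\Xi$ be the set of morphisms of $\mathcal Sei$ whose covering is invertible.

**Theorem C.** (i) *The set $\Xi$ admits a calculus of left fractions, and $B$ induces an equivalence $\Xi^{-1}\mathcal Sei\simeq\mathcal Flk$. Up to isomorphism, the short exact sequences of $\mathcal Flk$ are the coverings of those of $\mathcal Sei$. The idempotent completion of $\mathcal Flk$ is $\mathcal Bla$.*

(ii) *A Seifert module is primitive if and only if there are decompositions $\pi_i=\pi_i^++\pi_i^-$ into orthogonal idempotents such that, with $\pi^\pm=\sum_i\pi_i^\pm$ and $e'=e\pi^++(1-e)\pi^-$, all sufficiently long products of the endomorphisms $e'\pi_i^\pm$ vanish.*

### Earlier work

The ring $T$, the assembly functor underlying $C$, and the four exact sequences of Proposition 3.2 come from [RS, §5.3]. The use of finite subtrees goes back to Waldhausen [Wa], and linearization to Higman [H]. Sheiham [Sh] showed that, without finiteness conditions, primitive modules are built from those with $e=0$ or $e=1$. Ara and Brustenga [AB] study Blanchfield modules over path algebras over a field.

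Computing morphisms in a Verdier quotient by a colimit is the mechanism of the Thomason–Neeman localization theorem [N]. Land and Tamme [LT2], followed by Kirstein and Kremer [KK], obtain decompositions of the type of Theorem A(i) from Verdier quotients of stable $\infty$-categories. Theorem B is an elementary statement in the same spirit, and it could also be extracted from [NR] and [RS, 5.9].

The contribution here is a direct proof of Theorem B and the deduction of everything else from it. This removes the following ingredients of [RS]:

- Mayer–Vietoris presentations of chain complexes, and the splitting of the Magnus–Fox embedding on finite subsets;
- the calculus of fractions and the near-projection theorem;
- the computation of two universal localizations of $T$, and the stable flatness of one of them;
- the theorem identifying the fibre of a Cohn localization with the $K$-theory of torsion modules.

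The general theory of Cohn localization [NR] enters once, to identify a group already computed with $K_n(\Sigma^{-1}\Lambda)$ in part (iv). It is used for that step in [RS] too.

## 1. Blanchfield and Seifert modules

### 1.1 Resolutions of Blanchfield modules

Let $J=\ker\epsilon$. By the classical theorem of Magnus and Fox, $z_i\mapsto1+x_i$ embeds $\Lambda$ in the power series ring $A\langle\!\langle x_1,\dots,x_\mu\rangle\!\rangle$ (see [AD] for arbitrary $A$). Hence $\bigcap_rJ^rX=0$ for every projective $\Lambda$-module $X$.

**Lemma 1.1** (cf. [RS, 3.9, 3.10]). *Every $d\colon X_1\to X_0$ in $\Sigma$ is injective, and its cokernel is a direct summand of a link module.*

*Proof.* Lift $\epsilon(d)^{-1}$ to $d'\colon X_0\to X_1$. If $dx=0$ then $x=(1-d'd)^rx\in J^rX_1$ for all $r$, so $x=0$. Next choose $X_2$ with $X_1\oplus X_0\oplus X_2$ f.g. free. The endomorphism $\left(\begin{smallmatrix}0&d'\\ d&0\end{smallmatrix}\right)\oplus1$ of this module lies in $\Sigma$ and has cokernel $\operatorname{coker}d'\oplus\operatorname{coker}d$. ∎

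Since $\epsilon(d_P)=1$, it follows that $B$ is an exact functor $\mathcal Sei\to\mathcal Flk$.

### 1.2 The assembly complex

Let $T$ be the path ring over $A$ of the quiver with vertices $0,\dots,\mu$ and a pair of arrows $i\to0$ for each $i\geqslant1$. A $T$-module $L$ is a family of $A$-modules $L_0,\dots,L_\mu$ with maps $f_i^\pm\colon L_i\to L_0$.

We have $T=S_0\oplus\dots\oplus S_\mu$, where $\operatorname{Hom}_T(S_j,L)=L_j$. The module $S_0$ is $A$ at the vertex $0$. For $i\geqslant1$ the module $S_i$ has $A$ at $i$ and $A^2$ at $0$, with $f_i^\pm$ the two inclusions.

Let $\mathcal E$ be the exact category of $T$-modules with every $L_j$ f.g. projective. Its objects are h.d. 1, by the resolution
$$0\to\bigoplus_{i\geqslant1}S_0\otimes_A(L_i\oplus L_i)\to\bigoplus_{j\geqslant0}S_j\otimes_AL_j\to L\to0.$$

**Definition 1.2.** The *assembly complex* of a $T$-module $L$ is the complex in degrees $1$ and $0$
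$$C(L)=\Bigl(\bigoplus_{i\geqslant1}L_i[F]\xrightarrow{\ (f_i^+z_i-f_i^-)\ }L_0[F]\Bigr).$$

The functor $C$ is exact, so it passes to derived categories by taking total complexes. Each $C(S_j)$ is a resolution of $\Lambda$, so $C$ sends $\operatorname{Perf}(T)$ to $\operatorname{Perf}(\Lambda)$.

Regard a Seifert module $P$ as the $T$-module
$$L_0=P,\qquad L_i=P_i,\qquad f_i^+=e|_{P_i},\qquad f_i^-=(e-1)|_{P_i}.$$
Then $C(P)$ is the resolution of $B(P)$ by $d_P$. This identifies $\mathcal Sei$ with the full subcategory of $\mathcal E$ on which $(f_i^+-f_i^-)\colon\bigoplus_{i\geqslant1} L_i\to L_0$ is invertible. Thus
$$\mathcal Sei=\{L\in\mathcal E\mid A\otimes_\Lambda C(L)\text{ is acyclic}\},\qquad\mathcal Prim=\{L\in\mathcal E\mid C(L)\text{ is acyclic}\}.\tag{3}$$
In particular $\mathcal E$, $\mathcal Sei$ and $\mathcal Prim$ are closed under extensions and direct summands of $T$-modules. Likewise $\mathcal Bla$ is closed under extensions and summands of $\Lambda$-modules, and $\mathcal Flk$ is closed under extensions by the horseshoe lemma.

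## 2. Algebraic transversality

### 2.1 Growing the Cayley tree

Let $V$ be the $T$-module with $\Lambda$ at every vertex, $f_i^+(v)=v$ and $f_i^-(v)=z_iv$. Multiplication $\Lambda\otimes_AV_0\to\Lambda$ defines a chain map $a\colon C(V)\to\Lambda$.

List the elements $g_0=1,g_1,g_2,\dots$ of $F$ in order of nondecreasing word length, and put $t_k=\{g_0,\dots,g_k\}$. Define submodules $V^k\subset V$ in $\mathcal E$ by
$$V^k_0=A[t_k],\qquad V^k_i=A[t_k\cap z_i^{-1}t_k].$$
The bases are the vertices and the edges $(g,z_ig)$ of the subtree of the Cayley tree spanned by $t_k$, and the maps $f_i^\pm$ send an edge to its two ends. We have $V^0=S_0$ and $\bigcup_kV^k=V$.

**Lemma 2.1.** *Each quotient $V^k/V^{k-1}$ is isomorphic to one of the $N_i^\pm$. Hence the inclusion $j_k\colon S_0\to V^k$ has cone in $\mathcal N$, and $a$ restricts to a quasi-isomorphism $C(V^k)\to\Lambda$ inverse to $C(j_k)$.*

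*Proof.* The vertex $g_k$ is joined to $t_{k-1}$ by exactly one edge, found by deleting its first letter. So the quotient has $A$ at the vertex $0$ and at one vertex $i$, with $(f_i^+,f_i^-)$ equal to $(0,1)$ or $(1,0)$. This is isomorphic to $N_i^+$ or $N_i^-$. Finally $C(N_i^\pm)$ is acyclic and $aC(j_k)=1$. ∎

**Proposition 2.2.** *Every link module is isomorphic to the covering of a Seifert module.*

*Proof.* After adding an identity map, the link module is resolved by some $d\colon\Lambda^m\to\Lambda^m$ in $\Sigma$. Choose $k$ with $d(A^m)\subset A[t_k]^m$. Form $L\in\mathcal E$ from $(V^k)^m$ by adding a summand $A^m$ at the vertex $1$, on which $f_1^+=0$ and $f_1^-=-d$.

Map $C(L)$ to the complex $(\Lambda^m\xrightarrow{d}\Lambda^m)$ by $a$ in degree $0$, and by projection to the new summand in degree $1$. This chain map restricts to the quasi-isomorphism $C(V^k)^m\to\Lambda^m$ and induces an isomorphism of the quotients. It is therefore a chain equivalence. So $A\otimes_\Lambda C(L)$ is acyclic, and by (3) $L$ is a Seifert module, with covering $\operatorname{coker}d$. ∎

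### 2.2 Proof of Theorem B

Write $\mathcal D=\operatorname{Perf}(T)$. The functor $C$ vanishes on $\mathcal N$, so it is defined on $\mathcal D/\mathcal N$.

A $T$-map $L\to V$ amounts to an $A$-map $h\colon L_0\to\Lambda$ with $z_ih(f_i^+x)=h(f_i^-x)$ for all $x\in L_i$. This is the same as a $\Lambda$-map $H_0C(L)\to\Lambda$. Now let $X$ be a bounded complex of f.g. projective $T$-modules. Applying $H_0C$ termwise gives a complex of projectives equivalent to $CX$. Hence $u\mapsto aC(u)$ is a bijection
$$\varinjlim_k\operatorname{Hom}_{\mathcal D}(X,V^k)=\operatorname{Hom}_{D(T)}(X,V)\xrightarrow{\ \cong\ }\operatorname{Hom}_{\operatorname{Perf}(\Lambda)}(CX,\Lambda).\tag{4}$$
By Lemma 2.1 this bijection factors as
$$\varinjlim_k\operatorname{Hom}_{\mathcal D}(X,V^k)\xrightarrow{\ u\,\mapsto\,j_k^{-1}u\ }\operatorname{Hom}_{\mathcal D/\mathcal N}(X,S_0)\xrightarrow{\ C\ }\operatorname{Hom}(CX,\Lambda).$$

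The first arrow is surjective. To see this, write a morphism of the quotient as $s^{-1}u$, where $u\colon X\to Y$ and where $s\colon S_0\to Y$ has fibre $N\in\mathcal N$. Since $CN=0$, formula (4) for $N$ shows that $N\to S_0\to V^k$ vanishes for large $k$. So $j_k=vs$ for some $v\colon Y\to V^k$, and $s^{-1}u=j_k^{-1}vu$.

It follows that the second arrow is bijective. The objects $Y\in\mathcal D$ such that
$$C\colon\operatorname{Hom}_{\mathcal D/\mathcal N}(X,Y)\to\operatorname{Hom}(CX,CY)$$
is bijective for all $X$ form a thick subcategory. It contains $S_0$, as just shown, and it contains $\mathcal N$. It contains every $S_i$, because of the exact sequence $0\to S_0\to S_i\to N_i^+\to0$. So it is all of $\mathcal D$, and $C$ is fully faithful on $\mathcal D/\mathcal N$.

The image contains the generator $\Lambda$ of $\operatorname{Perf}(\Lambda)$, so the functor is cofinal. If $P$ is primitive then $CP=0$, so $P$ vanishes in $\mathcal D/\mathcal N$ and therefore lies in $\mathcal N$. ∎

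## 3. Algebraic $K$-theory

### 3.1 Exact and derived categories

We use nonconnective $K$-theory [S1], [S2, §3.2]. All our triangulated categories and functors come from categories and functors of chain complexes, so the following standard facts apply.

- An idempotent complete exact category $\mathcal H$ has the same $K$-groups as $D^b(\mathcal H)$.
- A cofinal functor of triangulated categories induces isomorphisms of $K$-groups. The inclusion of an extension-closed cofinal subcategory of an exact category is injective on Grothendieck groups.
- A thick subcategory $\mathcal X\subset\mathcal Y$ gives a natural fibration $K(\mathcal X)\to K(\mathcal Y)\to K(\mathcal Y/\mathcal X)$.
- $K$-theory is additive on short exact sequences of exact functors.

We pass from modules to complexes by a well-known property of homological dimension one.

**Lemma 3.1.** *Let $\mathcal H$ be a full subcategory of the h.d. 1 modules over a ring $R$, closed under extensions and summands. Then $D^b(\mathcal H)$ is cofinal in the thick subcategory $\langle\mathcal H\rangle\subset\operatorname{Perf}(R)$ which it generates. Hence $K_*(\mathcal H)=K_*\langle\mathcal H\rangle$.*

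*Proof.* It suffices to compare morphisms $X\to Y[r]$ for $X,Y\in\mathcal H$. In $D^b(\mathcal H)$ these form the Yoneda group $\operatorname{Ext}^r_{\mathcal H}(X,Y)$, which is zero for $r<0$ [P, Appendix A]. For $r\leqslant1$ this is $\operatorname{Ext}^r_R(X,Y)$, since $\mathcal H$ is full and closed under extensions.

For $r\geqslant2$ we must show that it vanishes. Given an exact sequence $0\to Y\to E\to Z\to0$ in $\mathcal H$, the map $\operatorname{Ext}^1(X,E)\to\operatorname{Ext}^1(X,Z)$ is onto, because $\operatorname{Ext}^2_R(X,Y)=0$. So the connecting map to $\operatorname{Ext}^2_{\mathcal H}(X,Y)$ is zero. Thus any product of two classes of degree one vanishes, and every Yoneda class of degree $r$ is a product of $r$ such classes. ∎

### 3.2 The exact sequences

Put $\mathcal S=\langle\mathcal Sei\rangle\subset\mathcal D$ and $\mathcal B=\langle\mathcal Bla\rangle\subset\operatorname{Perf}(\Lambda)$, and let $\Gamma_n=K_n(\operatorname{Perf}(\Lambda)/\mathcal B)$.

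**Proposition 3.2.** *There are long exact sequences*
$$\begin{aligned}
&\text{(a)}&&\cdots\to\mathrm{Prim}_n\to\mathrm{Sei}_n\xrightarrow{B}\mathrm{Bla}_n\to\mathrm{Prim}_{n-1}\to\cdots\\
&\text{(b)}&&\cdots\to\mathrm{Prim}_n\to K_n(\mathcal D)\to K_n(\Lambda)\xrightarrow{\partial}\mathrm{Prim}_{n-1}\to\cdots\\
&\text{(c)}&&\cdots\to\mathrm{Sei}_n\to K_n(\mathcal D)\to\Gamma_n\xrightarrow{\partial}\mathrm{Sei}_{n-1}\to\cdots\\
&\text{(d)}&&\cdots\to\mathrm{Bla}_n\to K_n(\Lambda)\to\Gamma_n\to\mathrm{Bla}_{n-1}\to\cdots.
\end{aligned}$$
*The two maps $\partial$ and the identity of $\mathrm{Bla}_*$ form a morphism from (d) to (a).*

*Proof.* Theorem B gives $\mathcal N=\langle\mathcal Prim\rangle$ and $K_*(\mathcal D/\mathcal N)=K_*(\Lambda)$. By Lemma 3.1 the $K$-groups of $\mathcal N$, $\mathcal S$, $\mathcal B$ are $\mathrm{Prim}_*$, $\mathrm{Sei}_*$, $\mathrm{Bla}_*$.

Since $\mathcal N\subset\mathcal S$, the quotient $\mathcal S/\mathcal N$ is a full subcategory of $\mathcal D/\mathcal N$. So $C\colon\mathcal S/\mathcal N\to\mathcal B$ is fully faithful, and it is cofinal by Lemma 1.1 and Proposition 2.2. Hence $K_*(\mathcal S/\mathcal N)=\mathrm{Bla}_*$, and the five lemma gives $K_*(\mathcal D/\mathcal S)=\Gamma_*$.

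The four sequences are now the localization sequences of
$$\mathcal N\subset\mathcal S,\qquad\mathcal N\subset\mathcal D,\qquad\mathcal S\subset\mathcal D,\qquad\mathcal S/\mathcal N\subset\mathcal D/\mathcal N.$$
The map in (a) is induced by $B$, because of the natural quasi-isomorphism $C(P)\to B(P)$. The last assertion is the naturality of boundary maps. ∎

Sequence (a) is (1). The map $\mathrm{Flk}_0\to\mathrm{Bla}_0$ is injective by Lemma 1.1 and cofinality, and its image is $B(\mathrm{Sei}_0)$ by Proposition 2.2. This proves Theorem A(ii).

### 3.3 The splittings

Write $\mathrm{Prim}'_n=\ker(\rho\colon\mathrm{Prim}_n\to K_n(A)^\mu)$. The functor $A\otimes_\Lambda-$ vanishes on $\mathcal B$, so it induces maps $\epsilon$ from both $K_n(\Lambda)$ and $\Gamma_n$ to $K_n(A)$.

**Proposition 3.3.** *The following maps are isomorphisms:*
$$(\epsilon,\partial)\colon K_n(\Lambda)\to K_n(A)\oplus\mathrm{Prim}'_{n-1},\qquad(\epsilon,\partial)\colon\Gamma_n\to K_n(A)\oplus\widetilde{\mathrm{Sei}}_{n-1}.$$

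*Proof.* By Lemma 3.1, $K_n(\mathcal D)=K_n(\mathcal E)$. Each $L\in\mathcal E$ is naturally an extension of its part at the vertices $i\geqslant1$ by its part at $0$. By additivity, $L\mapsto(L_0,\dots,L_\mu)$ identifies $K_n(\mathcal D)$ with $K_n(A)^{\mu+1}$. Since $\epsilon C$ induces $[L_0]-\sum_{i\geqslant1}[L_i]$, we also have the isomorphism
$$(\epsilon C,\rho)\colon K_n(\mathcal D)\xrightarrow{\ \cong\ }K_n(A)\oplus K_n(A)^\mu,\qquad\rho(L)=(L_1,\dots,L_\mu).$$

On both $\mathrm{Prim}_n$ and $\mathrm{Sei}_n$ the first coordinate vanishes, by (3). The second is onto, with a section $\nu$ given by the modules with $e=0$. So in (b) and (c) the map into $K_n(\mathcal D)$ has kernel $\ker\rho$, and $\epsilon C$ identifies its cokernel with $K_n(A)$. These sequences therefore break into short exact sequences, each split by $\epsilon$. ∎

It remains to split $\mathrm{Prim}'_n$. The summands below are those defined in [RS, §4], and they are obtained by cutting a single edge.

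**Lemma 3.4.** *There are natural decompositions $P_i=P_i^+\oplus P_i^-$ for $P\in\mathcal Prim$, with $P_i^+=P_i$ if $e=0$ and $P_i^-=P_i$ if $e=1$.*

*Proof.* Fix $i$, and let $F^i$ be the set of reduced words with first letter $z_i$. Split the target of $d_P$ as $W^+\oplus W^-$, where $W^+$ is the sum of the $gP$ with $g\in F^i$, and $W^-$ is the sum of the others.

We have $d_P(gP_j)\subset gP\oplus gz_jP$. Unless $(g,j)=(1,i)$, the words $g$ and $gz_j$ lie both inside or both outside $F^i$. So the source splits as $P_i\oplus U^+\oplus U^-$ with $d_PU^\pm\subset W^\pm$. As $d_P$ is invertible, it induces an isomorphism
$$P_i\cong W^+/d_PU^+\ \oplus\ W^-/d_PU^-.$$
Let $P_i^\pm$ be the kernel of the component in $W^\pm/d_PU^\pm$. If $e=0$ then $d_PP_i\subset W^-$, and if $e=1$ then $d_PP_i\subset W^+$. ∎

The functors $P\mapsto P_i^\pm$ are exact, being summands of an exact functor. The map $\rho^\pm$ has the section given by $e=0\oplus1$ on $P^+\oplus P^-$. Also $\rho$ is $\rho^\pm$ followed by the sum map $K_n(A)^{2\mu}\to K_n(A)^\mu$. Hence
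$$\mathrm{Prim}'_n\cong K_n(A)^\mu\oplus\widetilde{\mathrm{Prim}}_n.\tag{5}$$

*Proof of Theorem A(i), (iii), (v).* Part (i) is Proposition 3.3 together with (5).

The map $\mathrm{Prim}_n\to\mathrm{Sei}_n$ commutes with $\rho$ and $\nu$. It is therefore the direct sum of the identity of $K_n(A)^\mu$ and a map $\mathrm{Prim}'_n\to\widetilde{\mathrm{Sei}}_n$. With (5) this gives (iii).

For (v), consider the square of spectra induced by the forgetful functors:
$$\begin{array}{ccc}K(\mathcal Prim)&\longrightarrow&K(\mathcal Sei)\\ {\scriptstyle\rho^\pm}\downarrow&&\downarrow{\scriptstyle\rho}\\ K(A)^{2\mu}&\xrightarrow{\ \mathrm{sum}\ }&K(A)^\mu.\end{array}$$
The vertical fibres have homotopy groups $\widetilde{\mathrm{Prim}}_n$ and $\widetilde{\mathrm{Sei}}_n$. The horizontal cofibres have homotopy groups $\mathrm{Bla}_n$ and $K_{n-1}(A)^\mu$. The cofibre of the map of fibres is the fibre of the map of cofibres, and we define $\widetilde{\mathrm{Bla}}_n$ to be its $n$th homotopy group. The two descriptions give the two sequences. ∎

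### 3.4 The Cohn localization

We quote two general results.

- [NR, Theorem 0.7 and Remark 0.8.] Let $\sigma$ be a set of maps of f.g. projective modules over a ring $R$, and let $\mathcal Q$ be the quotient of $\operatorname{Perf}(R)$ by the thick subcategory generated by their cones. The derived endomorphism ring of the generator $R\in\mathcal Q$ is connective, and $\mathcal Q\to\operatorname{Perf}(\sigma^{-1}R)$ identifies its $H_0$ with $(\sigma^{-1}R)^{\mathrm{op}}$. If $\sigma^{-1}R$ is stably flat, this functor is cofinal.
- [LT1, Lemma 2.4]; see also [BGT, Theorem 9.53]. For a connective ring spectrum $E$, the map $K_n(E)\to K_n(\pi_0E)$ is an isomorphism for $n\leqslant1$.

*Proof of Theorem A(iv).* The cones of the maps in $\Sigma$ generate $\mathcal B$, by Lemma 1.1. So $\Gamma_n\to K_n(\Sigma^{-1}\Lambda)$ is an isomorphism in the stated range. Proposition 3.3 gives the decomposition, and (d) is the localization sequence. Since $\epsilon$ vanishes on $\mathrm{Bla}_*$, the last assertion of Proposition 3.2 shows that the maps $(\epsilon,\partial)$ identify (d) with the direct sum of (2) and the identity maps of the $K_n(A)$. ∎

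Theorem A is now proved.

**Remark 3.5.** The category $\mathcal B$ consists of exactly the $\Sigma^{-1}\Lambda$-acyclic perfect complexes. So $\Gamma_n$ is the group $\Gamma K_n$ of [RS], and (a)–(d) are the strands of the braid in [RS, 5.14].

Objects of $\mathcal B$ are clearly $\Sigma^{-1}\Lambda$-acyclic. Conversely, let $(X,d)$ be such a complex of f.g. projectives, in degrees $0,\dots,r$. It is $A$-acyclic, since $\epsilon$ factors through $\Sigma^{-1}\Lambda$. If $r\leqslant1$ it lies in $\mathcal B$. Otherwise choose $s\colon X_0\to X_1$ with $\epsilon(ds)=1$. The complex $ds\colon X_0\to X_0$ lies in $\mathcal B$ and maps to $X$ by $(s,1)$. The cone is equivalent to a complex in degrees $1,\dots,r$, and we conclude by induction.

**Example 3.6.** Let $A=k$ be a finite field. Then $\mathcal Sei$ is an abelian category whose objects have finite length, and $\mathcal Prim$ is a Serre subcategory because $B$ is exact. By the Jordan–Hölder theorem, $\mathrm{Prim}_0\to\mathrm{Sei}_0$ is injective. So it has no direct summand $\mathbb Z^{2\mu}\to\mathbb Z^\mu$, contrary to [RS, Theorem 4(iii)].

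By Theorem A(iv), the map $K_1(\Lambda)\to K_1(\Sigma^{-1}\Lambda)$ is then injective too. So it has no direct summand $k^\times\oplus\mathbb Z^\mu\to k^\times$, contrary to [RS, Theorem 5(i)]. For $\mu=1$ the point is just that $z$ has infinite order in $K_1(k[z]_{(z-1)})$.

The discrepancy arises because the section of $\rho^\pm$ uses $e=0\oplus1$, whereas [RS, 5.9(iv)] takes $e=0$. It is therefore not compatible with the section $\nu$ of $\rho$.

## 4. Fractions and near-projections

Both parts of Theorem C come down to checking a property on the generators $N_i^\pm$.

### 4.1 The calculus of fractions

**Lemma 4.1.** *If $N\in\mathcal N$, $P\in\mathcal Sei$ and $u\colon N\to P$ is a morphism of $\mathcal D$, then $su=0$ for some $s\colon P\to P'$ in $\Xi$.*

*Proof.* The objects $N$ all of whose shifts have this property, for all $P$ and $u$, form a thick subcategory. Indeed, given a triangle $N'\to N\to N''$, first annihilate the restriction of $u$ to $N'$, and then annihilate the resulting map from $N''$. As $N_i^\pm$ is h.d. 1, only $N=N_i^\pm[-1]$ and $N=N_i^\pm$ need be considered.

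A morphism $N_i^\pm[-1]\to P$ classifies an extension $0\to P\xrightarrow{s}P'\to N_i^\pm\to0$ in $\mathcal Sei$. This $s$ lies in $\Xi$ and annihilates it.

A morphism $u\colon N_i^+\to P$ has image in $P_i\cap\ker e$. Here we use a version of state splitting from symbolic dynamics [Wi]. Let $P'=P^\mu$, with each $P'_j=P$, and let $\omega\colon P'\to P$ be the sum. Put
$$s(x)=(e\pi_1x,\dots,e\pi_\mu x),$$
and give $P'$ the endomorphism $s\omega$. Since $\omega s=e$, the map $s$ is a morphism of Seifert modules, and $su=0$. With $b=\omega(z-1)$ we have $d_P=1+bs$ and $d_{P'}=1+sb$. So $-b$ induces an inverse of $B(s)$.

Finally, $1-e+ez=(e+(1-e)z^{-1})z$. Thus replacing $e$ by $1-e$ twists $B$ by the automorphism $z_i\mapsto z_i^{-1}$ of $\Lambda$. This involution preserves $\Xi$ and interchanges $N_i^+$ and $N_i^-$, which settles the last case. ∎

*Proof of Theorem C(i).* Let $P,Q\in\mathcal Sei$. By Theorem B, a map $g\colon BQ\to BP$ comes from a fraction $Q\xrightarrow{u}Y\xleftarrow{r}P$ in which $r$ has fibre in $\mathcal N$. Lemma 4.1 gives $s\in\Xi$ of the form $s=vr$. Then $g=B(s)^{-1}B(vu)$, and $vu$ is a morphism of $\mathcal Sei$.

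If $u\colon Q\to P$ has $B(u)=0$, then $u$ vanishes in $\mathcal D/\mathcal N$, so it factors through an object of $\mathcal N$. By Lemma 4.1, $su=0$ for some $s\in\Xi$. This gives the cancellation axiom.

For the Ore axiom, take $f$ and $s\in\Xi$ with the same source, and write $B(f)B(s)^{-1}=B(t)^{-1}B(h)$ with $t\in\Xi$. Then $B(tf-hs)=0$, so $(wt)f=(wh)s$ for some $w\in\Xi$.

The functor $\Xi^{-1}\mathcal Sei\to\mathcal Flk$ is full and faithful by the first two paragraphs, and essentially surjective by Proposition 2.2. The first paragraph, with $Q[-1]$ in place of $Q$, shows that every extension of $BQ$ by $BP$ is isomorphic to the covering of an extension in $\mathcal Sei$. The last assertion of (i) follows from Lemma 1.1. ∎

### 4.2 Near-projections

*Proof of Theorem C(ii).* Let $R$ be the ring freely generated by an element $e$ and orthogonal idempotents $\pi_1,\dots,\pi_\mu$ with sum $1$. Let $I$ be the kernel of the map $R\to\mathbb Z^{2\mu}$ whose coordinates $(i,+)$ and $(i,-)$ send $\pi_j$ to $\delta_{ij}$, and send $e$ to $0$ and $1$ respectively. Thus $I$ annihilates every $N_i^\pm$.

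Consider the Seifert modules, not necessarily f.g. projective, which are annihilated by a power of $I$. They are closed under kernels, cokernels and extensions of $T$-modules. The complexes with homology of this kind therefore form a thick subcategory, which contains $\mathcal N$. By Theorem B, a primitive module $P$ satisfies $I^rP=0$ for some $r$.

The element $\pi_ie\pi_i$ is idempotent modulo $I$, so it lifts to an idempotent $\pi_i^-$ of $\pi_i(R/I^r)\pi_i$. Put $\pi_i^+=\pi_i-\pi_i^-$. Then $e\equiv\pi^-$ modulo $I$, so $e'\in I/I^r$. Every product of $r$ factors $e'\pi_i^\pm$ therefore vanishes on $P$.

Conversely, given such decompositions,
$$1-e+ez=\Bigl(1+e'\bigl((z-1)\pi^++(z^{-1}-1)\pi^-\bigr)\Bigr)\bigl(\pi^++z\pi^-\bigr).$$
The first factor is unipotent and the second is invertible, so $P$ is primitive. This easy direction is as in [RS]. ∎
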